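\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\DeclareMathOperator{\bk}{bk}
\newcommand{\tF}{\widetilde f}
\newcommand{\by}{\bm y}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{$K_4$-saturating non-edges throughout the Nosal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $K_4$-free graph $G$ with $m$ edges and spectral radius $\lambda$, let $f(G)$ be the number of non-edges whose addition creates a $K_4$, and let $q(G)$ be the number of vertices in triangles. Li recently proved that $\lambda>\sqrt m$ implies $f(G)+\frac12q(G)>\frac19\lambda^2$. We replace $\frac19$ by an explicit function of $m/\lambda^2$, which rises from $\frac19$ to $\frac38$ and is best possible at every point of the range $\sqrt m<\lambda\le\sqrt{4m/3}$. At the lower end of this range, we prove that $f(G)\ge\frac19\lambda^2-\frac{395}{1377}\lambda-O(1)$, which is sharp up to the constant term. These results answer two questions of Li. We also show that every graph with $\lambda>\sqrt m$, whether $K_4$-free or not, has a triangle whose codegrees $p_1\ge p_2\ge p_3$ satisfy $\lambda<p_1+\sqrt{(p_1+p_2)(p_1+p_3)}$. This implies both Li's inequality and the booksize bound of Zhao, You, Zeng and Zhang for such graphs. The proofs rest on one inequality, which bounds $\lambda^2-m$ by a sum over triangles and contains a free monotone multiplier.
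\end{abstract}

\section{Introduction}\label{sec-1}

By Mantel's theorem, an $n$-vertex graph with more than $\lfloor n^2/4\rfloor$ edges has a triangle. If the graph is $K_4$-free, it also has many \emph{$K_4$-saturating} non-edges, that is, non-edges whose addition creates a $K_4$. We write $f(G)$ for their number. Erd\H{o}s and Tuza (see~\cite{Erd}) showed that $\lfloor n^2/4\rfloor+1$ edges force $f(G)=\Omega(n^2)$, and Balogh and Liu~\cite{BL} found the minimum to be $\frac2{33}n^2+O(n)$. He, Ma, Ma and Ye~\cite{HMMY} treated larger cliques. Wang, Yang and Zheng~\cite{WYZ} then obtained the asymptotic minimum for all edge counts between two consecutive Tur\'an numbers.

\smallskip
The spectral form of the problem prescribes the number $m$ of edges and the adjacency spectral radius $\lambda=\lambda(G)$. Triangle-free graphs satisfy $\lambda\le\sqrt m$ by a theorem of Nosal~\cite{Nos}, and graphs with $\lambda>\sqrt m$ are called \emph{Nosal graphs}~\cite{LLZ}. Let $q(G)$ count the vertices that lie in triangles, and put $\tF(G)=f(G)+\frac12q(G)$. Li~\cite{Li} proved that every $K_4$-free Nosal graph satisfies
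\begin{equation}\label{e-Li}
 \tF(G)>\frac19\lambda^2,\qquad\text{and}\qquad
 f(G)>\frac19\lambda^2-\frac13\lambda\quad\text{if $\lambda$ is large}.
\end{equation}
Let $\psi(m)$ be the least value of $f$ on $K_4$-free Nosal graphs with $m$ edges. Li showed that $\psi(m)=\frac19m+O(\sqrt m\,)$ and raised the following questions in \cite[Section~6]{Li}. What is the asymptotic minimum of $f$ when $\lambda\ge\beta\sqrt m$ for a fixed $\beta\in(1,2/\sqrt3\,]$? What is the lower limit of $(\psi(m)-m/9)/\sqrt m$, which he placed between $-\frac13$ and $-\frac{23}{81}$? We answer both.

\subsection{Main results}

Put $\theta(G)=1-m/\lambda^2$. Nikiforov~\cite{Nik} proved that $K_4$-free graphs satisfy $\lambda^2\le4m/3$, so a $K_4$-free Nosal graph has $0<\theta(G)\le\frac14$. For $0\le\theta\le\frac14$, define
\[
 \gamma(\theta)=\min_{0<x\le1}\left\{x^2+\frac{(1-x)^2}{8}\Bigl(1+\frac{\theta}{x^2}\Bigr)^2\right\}.
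\]

\begin{theorem}\label{thm-range}
Let $G$ be a $K_4$-free Nosal graph, and let $\theta=\theta(G)$. Then
\[
 f(G)+\frac12q(G)\ \ge\ \gamma(\theta)\lambda^2
 \qquad\text{and}\qquad
 f(G)\ \ge\ \gamma(\theta)\lambda^2-6\lambda .
\]
The coefficient $\gamma(\theta)$ is best possible for every $\theta\in(0,\frac14]$.
\end{theorem}

The function $\gamma$ is strictly increasing, with
\[
 \gamma(0)=\tfrac19,\qquad \gamma(0.01)\approx0.157,\qquad
 \gamma(0.1)\approx0.279,\qquad \gamma(\tfrac14)=\tfrac38 .
\]
Thus Theorem~\ref{thm-range} improves the first bound in~\eqref{e-Li} for every graph to which that bound applies. It also settles the first question.

\begin{corollary}\label{cor-beta}
There is an absolute constant $C_0$ such that, for $1<\beta\le2/\sqrt3-C_0/\sqrt m$, the minimum of $f$ over $K_4$-free graphs with $m$ edges and $\lambda\ge\beta\sqrt m$ is
\[
 \beta^2\gamma(1-\beta^{-2})\,m+O(\sqrt m\,),
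\]
uniformly in $\beta$. The same formula holds for $\beta=2/\sqrt3$ when $m/3$ is a perfect square.
\end{corollary}

The \emph{page} of an edge $uv$ is $N(u)\cap N(v)$, and the \emph{booksize} $\bk(G)$ is the size of a largest page. Our second theorem concerns the three pages of a single triangle. It needs no forbidden subgraph.

\begin{theorem}\label{thm-local}
Every Nosal graph has a triangle whose page sizes $p_1\ge p_2\ge p_3$ satisfy
\[
 \lambda\ <\ p_1+\sqrt{(p_1+p_2)(p_1+p_3)} .
\]
In particular, $4p_1+p_2+p_3>2\lambda$ and $p_1^2+p_2^2+p_3^2>\frac29\lambda^2$.
\end{theorem}

Theorem~\ref{thm-local} contains the bound $\bk(G)>\lambda/3$ of Zhao, You, Zeng and Zhang~\cite{ZYZZ}. By Lemma~\ref{lem-pages} below, it also shows that the pages of one triangle already account for the bound $\tF(G)>\lambda^2/9$.

\smallskip
The next theorem gives the optimal linear term in~\eqref{e-Li} and settles the second question.

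\begin{theorem}\label{thm-linear}
Every $K_4$-free Nosal graph satisfies
\[
 f(G)\ \ge\ \frac19\lambda^2-\frac{395}{1377}\lambda-O(1).
\]
Moreover, $\psi(m)=\frac19m-\frac{395}{1377}\sqrt m+O(1)$ for infinitely many $m$. Hence
\[
 \liminf_{m\to\infty}\frac{\psi(m)-m/9}{\sqrt m}=-\frac{395}{1377}.
\]
\end{theorem}

The same argument gives an exact result for all $m$ outside a set of density zero. Let $F(k)$ be the minimum of $\binom a2+\binom b2+\binom c2$ over nonnegative integers with $4a+b+c\ge k$. A closed formula is given in~\eqref{e-F}.

\begin{theorem}\label{thm-exact}
There is an absolute constant $C_0$ with the following property. If $2\sqrt m+\frac{64}{153}$ has distance at least $C_0m^{-1/4}$ from every integer, then the minimum of $f$ over $K_4$-free Nosal graphs with at least $m$ edges equals $F\bigl(\lceil2\sqrt m+\frac{64}{153}\rceil\bigr)$.
\end{theorem}

\noindent\textbf{The extremal graphs.}
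Let $I_a$ be an independent set of size $a$, and let $\vee$ denote the join. All our upper bounds come from the graphs $I_a\vee(K_{b,c}\cup pK_2\cup sK_1)$, which Li~\cite{Li} used with $b=c$. For Theorem~\ref{thm-range} we take $p=0$, and the optimal ratio $a:b:c$ moves from $4:1:1$ to $1:1:1$ as $\theta$ increases. For Theorems~\ref{thm-linear} and~\ref{thm-exact}, the matching has about $a/17$ edges. When $p=0$ and $a\ge b\ge c$, the first inequality of Theorem~\ref{thm-local} is equivalent to the Nosal condition on these graphs; see Lemma~\ref{lem-join}.

\subsection{Related work}

Li, Liu and Zhang~\cite{LLZ} proved that Nosal graphs have booksize of order at least $\sqrt m$. After improvements by Zhai, Li and Lou~\cite{ZLL} and by Chen, Li and Tang~\cite{CLT}, the optimal constant $\frac13$ was obtained in~\cite{ZYZZ}. Li, Liu and Ning~\cite{LLN} strengthened this to $\bk(G)\ge\frac13(1+2\theta(G))\lambda$. Their bound grows with $\theta(G)$, but counting pairs in a page of this size gives a coefficient of at most $\frac18$ in place of $\gamma(\theta)$.

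The proofs in~\cite{ZYZZ,LLN} are Perron-weighted versions of a count of Khad\v{z}iivanov and Nikiforov~\cite{KN}; see also~\cite{BN}. They bound the size of every page by $\bk(G)$. Li's proof of~\eqref{e-Li} keeps the three pages of a triangle separate by means of an identity with zero sum. It works in one neighborhood and uses the Balogh--Liu theorem. We start from the count in~\cite{ZYZZ}, and our correction term was suggested by Li's identity. The Balogh--Liu theorem is not needed here.

\subsection{Proof overview and organization}

\noindent\textbf{Proof overview.}
We first distribute the surplus $\lambda^2-m$ among the triangles. The share of a triangle depends on the Perron weights of its pages, while $f$ depends on their sizes. To pass from weights to sizes, we compare each vertex of the triangle with the average vertex of the opposite page. These differences sum to zero. By Chebyshev's sum inequality, their sum stays nonnegative when they are multiplied by any nondecreasing function $\kappa$ of the weight of the triangle. This gives Lemma~\ref{lem-key}.

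One choice of $\kappa$ produces a perfect square and proves Theorem~\ref{thm-local}. For Theorem~\ref{thm-range}, we take $\kappa$ piecewise linear and bound the sum over triangles by a weighted Tur\'an inequality, in which the weight of a vertex is the size of a largest page containing it. For Theorem~\ref{thm-linear}, we measure the surplus lost by each departure from a join, and then count edges modulo the size of the largest page.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec-2} proves the surplus inequality and Theorem~\ref{thm-local}. The lower bounds in Theorem~\ref{thm-range} are proved in Section~\ref{sec-3}, and those in Theorems~\ref{thm-linear} and~\ref{thm-exact} in Section~\ref{sec-4}. Section~\ref{sec-5} supplies the constructions, and Section~\ref{sec-6} contains further remarks.

\section{Three pages and the spectral surplus}\label{sec-2}

We write $N_X(v)=N(v)\cap X$ and $d_X(v)=|N_X(v)|$, and $y(X)=\sum_{v\in X}y_v$ for a vector $\by$. In proving lower bounds we may assume that $G$ is connected. Indeed, a component with spectral radius $\lambda$ has no larger $m$, $f$ or $q$, and $\gamma$ is increasing. We use the following elementary facts throughout; see also \cite[Lemma~2.3]{Li}.

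\begin{lemma}\label{lem-pages}
Let $G$ be $K_4$-free. Any two vertices of a page form a saturating non-edge, and the pages of a triangle are disjoint. If these have sizes $p_1,p_2,p_3$, then $f(G)\ge\sum_i\binom{p_i}2$ and $2\tF(G)\ge\sum_ip_i^2$.
\end{lemma}
\begin{proof}
Two adjacent vertices in the page of $uv$ would span a $K_4$ with $u$ and $v$. A vertex in two pages of a triangle would span a $K_4$ with that triangle. For the last bound, note that every vertex of a page is counted by $q(G)$.
\end{proof}

\subsection{The surplus inequality}

Let $G$ be any connected graph with an edge, and let $\by$ be its positive Perron vector with $\|\by\|_1=1$. For an edge $e=uv$, let $P_e$ be its page and put $O_e=V(G)\setminus(N(u)\cup N(v))$.

For a triangle $T=v_1v_2v_3$, let $e_i$ be the edge opposite to $v_i$, and put $p_i=|P_{e_i}|$ and $o_i=y(O_{e_i})$. We label the vertices so that $p_1\ge p_2\ge p_3$. The \emph{type} and the \emph{level} of $T$ are
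\[
 (a,b,c)=\frac1\lambda(p_1,p_2,p_3)\qquad\text{and}\qquad t=t_T=\lambda y(T)-1 .
\]
Given a function $\kappa$, define
\begin{equation}\label{e-g}
 h(T)=\frac a{1+a}-t\Bigl(\frac1{1+b}+\frac1{1+c}-1\Bigr),\qquad
 g(T)=1+t-\frac{1-t}{a}+\kappa(t)h(T),
\end{equation}
and put $r(T)=(\frac1b-\frac1a)(o_2+o_3)\ge0$.

\begin{lemma}\label{lem-key}
If $\kappa$ is nonnegative and nondecreasing on the set of levels, then
\[
 \lambda(\lambda^2-m)\le\sum_T\bigl(g(T)-r(T)\bigr),
\]
where the sum is over all triangles. Moreover, $h(T)\ge0$ if $T$ has maximum level.
\end{lemma}
\begin{proof}
For an edge $e=uv$, the eigenvalue equations give
\begin{equation}\label{e-edge}
 \lambda(y_u+y_v)=1+y(P_e)-y(O_e).
\end{equation}
Sum over all edges and use $\sum_vd(v)y_v=\lambda$. This yields the identity $\lambda^2-m=\sum_e(y(P_e)-y(O_e))$ of \cite[Lemma~3.1]{ZYZZ}. We have $\sum_ey(P_e)=\sum_Ty(T)$, and each edge $e$ lies in $|P_e|$ triangles. Hence
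\[
 \lambda(\lambda^2-m)\le\sum_T\Bigl(1+t-\frac{o_1}a-\frac{o_2}b-\frac{o_3}c\Bigr).
\]
A vertex with $i$ neighbors in $T$ lies in $\binom{3-i}2\ge2-i$ of the sets $O_{e_1},O_{e_2},O_{e_3}$. So $o_1+o_2+o_3\ge2-\lambda y(T)=1-t$, and
\begin{equation}\label{e-first}
 \lambda(\lambda^2-m)\le\sum_T\Bigl(1+t-\frac{1-t}a-r(T)\Bigr).
\end{equation}

Now put
\[
 \zeta(T)=\sum_{i=1}^3\frac{p_iy_{v_i}-y(P_{e_i})}{1+p_i/\lambda}.
\]
By~\eqref{e-edge}, $y(P_{e_i})=t+o_i-\lambda y_{v_i}$. Therefore
\[
 \zeta(T)=1+t-\sum_{i=1}^3\frac{t+o_i}{1+p_i/\lambda}
 \le1+t-t\Bigl(\frac1{1+a}+\frac1{1+b}+\frac1{1+c}\Bigr)-\frac{1-t}{1+a}=h(T).
\]
If $T$ has maximum level, then $v_i$ has the largest coordinate in $P_{e_i}$ for each $i$, so $h(T)\ge\zeta(T)\ge0$.

Finally, fix an edge $e$. For $w\in P_e$, let $\kappa_w$ be the value of $\kappa$ at the level of the triangle formed by $e$ and $w$. This level increases with $y_w$, so
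\[
 \sum_{w\in P_e}\kappa_w\bigl(|P_e|y_w-y(P_e)\bigr)
 =\sum_{\{w,w'\}\subseteq P_e}(\kappa_w-\kappa_{w'})(y_w-y_{w'})\ge0 .
\]
Dividing by $1+|P_e|/\lambda$ and summing over $e$ gives $\sum_T\kappa(t_T)\zeta(T)\ge0$. Thus $\sum_T\kappa(t_T)h(T)\ge0$, and we add this to~\eqref{e-first}.
\end{proof}

\subsection{A triangle with large pages}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
If an edge has a page of size at least $\lambda/2$, then any triangle containing this edge works. So assume that every type has $a<\frac12$. Then $\frac1{1+b}+\frac1{1+c}-1>\frac13>\frac a{1+a}$, and the last assertion of Lemma~\ref{lem-key} shows that all levels are less than $1$. Take
\[
 \kappa(t)=\frac{4\max\{t,0\}}{(1-t)^2}\qquad(t<1).
\]
Since $\lambda^2>m$, some triangle $T$ satisfies $g(T)>r(T)\ge0$. Its level is positive, because $g(T)<0$ for $t\le0$. Put $\sigma=(1+t)/(1-t)>1$, so that $\kappa(t)=\sigma^2-1$, and put
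\begin{equation}\label{e-Delta}
 \Delta=\frac1{1-a}-\frac1{1+b}-\frac1{1+c}
 =\frac{(a+b)(a+c)-(1-a)^2}{(1-a)(1+b)(1+c)} .
\end{equation}
Then $\frac{h(T)}{1-t}=\frac{a(1-a\sigma)}{1-a^2}+\frac{\sigma-1}2\Delta$, and hence
\begin{equation}\label{e-square}
 \frac{g(T)}{1-t}=\frac{(\sigma^2-1)(\sigma-1)}2\,\Delta-\frac{(1-a\sigma)^2(1+a\sigma)}{a(1-a^2)} .
\end{equation}
So $g(T)>0$ forces $\Delta>0$, which is the first inequality of the theorem. The other two follow from the AM--GM and Cauchy--Schwarz inequalities.
\end{proof}

\section{Triangle averaging}\label{sec-3}

In this section we prove the inequalities in Theorem~\ref{thm-range}. Fix $\theta\in(0,\frac14]$, and let $d_*$ attain the minimum defining $\gamma(\theta)$. Put
\[
 a_\theta(x)=\frac{1-x}2\Bigl(1+\frac\theta{x^2}\Bigr),\qquad
 a_*=a_\theta(d_*),\qquad R=a_*^2+2d_*^2=2\gamma(\theta).
\]

\begin{lemma}\label{lem-opt}
We have $\frac29\le R\le\frac34$, $\frac25\le a_*\le\frac12$ and $\frac1{10}\le d_*\le\frac12$. If $a,d>0$ and $a^2+2d^2=R$, then
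\[
 2\bigl(a_\theta(d)-a\bigr)\ge\frac{(a-a_*)^2}{a_*}.
\]
\end{lemma}
\begin{proof}
Clearly $R\ge2\gamma(0)=\frac29$, and the choice $x=\frac12$ gives $R\le\frac34$. So $d_*<\frac34$, and stationarity gives $a_*a_\theta'(d_*)=-2d_*$. Eliminating $\theta$, we see that $a_*$ is the unique positive root of
\[
 Q(X)=(2-d_*)X^2-(1-d_*)^2X-2d_*^2(1-d_*).
\]
Here $Q(\frac12)=\frac14d_*(1-2d_*)(3-4d_*)$. If $d_*>\frac12$, this would give $a_*>\frac12$ and $R>\frac34$. Thus $d_*\le\frac12$ and $a_*\le\frac12$. Also
\[
 25\,Q(\tfrac25)=-2+16d_*-60d_*^2+50d_*^3\le-2+16d_*-35d_*^2<0,
\]
so $a_*>\frac25$. Since $a_\theta'\le-\frac12$, stationarity gives $d_*\ge a_*/4\ge\frac1{10}$.

The function $a_\theta$ is convex on $(0,1]$, and its tangent at $d_*$ gives $a_\theta(d)\ge(R-2dd_*)/a_*$. The last assertion follows from $2(R-2dd_*-aa_*)=(a-a_*)^2+2(d-d_*)^2$.
\end{proof}

For $0\le x\le R$, put
\[
 M(x)=\max_{x\le x'\le R}\frac{(R-x')(R+3x')}4 .
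\]
The maximum is attained at $x'=\max\{x,R/3\}$. The next lemma uses the weight-shifting argument of Motzkin and Straus~\cite{MS}.

\begin{lemma}\label{lem-turan}
Let the vertices of a $K_4$-free graph $G$ carry nonnegative weights $w_v$ with sum $R$, and let $A$ be an independent set of positive weight. Then $\sum_{uv\in E(G)}w_uw_v\le M(w(A))$.
\end{lemma}
\begin{proof}
Suppose that two nonadjacent vertices of positive weight lie both in $A$ or both outside $A$. The sum is linear under a transfer of weight between them, so we can make one weight zero without decreasing the sum. When no such pair remains, the support consists of one vertex of $A$ and a clique outside $A$. It has at most four vertices and contains no $K_4$, so it is $3$-colorable. The color class meeting $A$ has weight $x'\ge w(A)$, and the sum is at most $x'(R-x')+(R-x')^2/4$.
\end{proof}

We now choose the multiplier. Put
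\[
 \alpha_*=1+\frac1{a_*}\in\Bigl[3,\frac72\Bigr],\qquad
 \kappa(t)=\alpha_*^2\max\{t,0\},\qquad
 \omega(T)=\frac{bc}a+\frac{ca}b+\frac{ab}c .
\]

\begin{lemma}\label{lem-point}
Let $T$ have type $(a,b,c)$ and level $t\le1$. If $a\le\frac14$, then $g(T)\le0$. If $a^2+b^2+c^2\le R$, then
\[
 g(T)\le\frac{\theta\,\omega(T)}{M(a^2)} .
\]
\end{lemma}
\begin{proof}
In both cases $a<1$, so $g(T)<0$ for $t\le0$. Let $0<t\le1$, and put $d=(b+c)/2\le a$ and $\alpha=1+1/a$. By convexity of $1/(1+x)$,
\[
 g(T)\le g_t(a,d):=1+t-\frac{1-t}a+\alpha_*^2t\Bigl(\frac a{1+a}-t\,\frac{1-d}{1+d}\Bigr).
\]
The function $g_t$ is nondecreasing in $a$ and in $d$. Maximizing it over all real $t$ gives
\[
 g_t(a,d)\le\widehat g(a,d):=1-\frac1a+\chi\,\frac{1+d}{1-d},\qquad
 \chi=\frac14\Bigl(\frac\alpha{\alpha_*}+\frac{\alpha_*}\alpha\Bigr)^2 .
\]
For $\frac14\le a\le1$ we have $\frac12\le\alpha/\alpha_*\le2$, so $1\le\chi\le\frac{25}{16}$. In particular, $g_t(\frac14,\frac14)\le-3+\frac{125}{48}<0$, which proves the first assertion.

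For the second, we may assume that $g(T)>0$, so $a>\frac14$. Since
\[
 \omega(T)=2a+\frac{d^2}a+(b-c)^2\Bigl(\frac a{bc}-\frac1{4a}\Bigr)\ge2a+\frac{d^2}a,
\]
it suffices to prove
\begin{equation}\label{e-ratio}
 \Psi(a,d):=\frac{\widehat g(a,d)}{2a+d^2/a}\le\frac\theta{M(a^2)}
 \qquad\text{for } a\ge\tfrac14,\quad 0<d\le a,\quad a^2+2d^2\le R.
\end{equation}

\emph{Two monotonicity properties.} First, $\Psi$ is nondecreasing in $d$. This is clear where $\widehat g\le0$. Elsewhere, two applications of AM--GM and the bounds $1\le\chi\le2$ give
\[
 \frac{2d}{2a^2+d^2}\,\widehat g\le\frac{\widehat g}a
 \le\frac14\Bigl(1+\chi\,\frac{1+d}{1-d}\Bigr)^2
 \le\frac{\chi^2}{(1-d)^2}\le\frac{2\chi}{(1-d)^2}=\frac{\partial\widehat g}{\partial d}.
\]
Second, $\Psi(a,a)$ is nondecreasing for $\frac14\le a\le\frac12$. Indeed, here $3\le\alpha\le5$ and
\[
 3\Psi(a,a)=-(\alpha-1)(\alpha-2)+\chi\,\frac{\alpha(\alpha-1)}{\alpha-2}.
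\]
The last fraction is at most $2\alpha$ and has derivative at most $1$, while $d\chi/d\alpha\le\alpha/(2\alpha_*^2)\le\alpha/18$. So the derivative of the right side with respect to $\alpha$ is at most $3-2\alpha+\alpha^2/9+2=(\alpha-3)(\alpha-15)/9\le0$.

Put $a_0=\sqrt{R/3}\in[0.27,0.5]$. If $a<a_0$, then $\Psi(a,d)\le\Psi(a_0,a_0)$ and $M(a^2)=M(a_0^2)$. If $a\ge a_0$, we may increase $d$ until $a^2+2d^2=R$. It remains to prove~\eqref{e-ratio} when $a^2+2d^2=R$ and $d\le a_0\le a$.

\emph{The boundary case.} Now $M(a^2)=ad^2(2a+d^2/a)$. Hence~\eqref{e-ratio} reads $ad^2\,\widehat g(a,d)\le\theta$, which rearranges to
\begin{equation}\label{e-boundary}
 a(1+d)(\chi-1)\le2\bigl(a_\theta(d)-a\bigr).
\end{equation}
Using $\alpha^2\ge4/a$ and $\alpha_*^2\ge4/a_*$, we get
\[
 \chi-1=\frac14(\alpha-\alpha_*)^2\Bigl(\frac1\alpha+\frac1{\alpha_*}\Bigr)^2
 \le\frac{(a-a_*)^2(a+a_*)}{8a^2a_*^2}.
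\]
Also $(1+d)(\frac1a+\frac1{a_*})\le(1+a_0)(\frac1{a_0}+\frac52)<8$, since the middle expression is convex in $a_0$ and is less than $8$ at $0.27$ and at $0.5$. So the left side of~\eqref{e-boundary} is at most $(a-a_*)^2/a_*$, and Lemma~\ref{lem-opt} completes the proof.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm-range}]
Let $\theta=\theta(G)$. Call a triangle \emph{heavy} if $p_1>\lambda/4$, and let $Y$ be the set of vertices in heavy triangles. For $v\in Y$, let $s(v)$ be the size of a largest page containing $v$, and put $s(v)=0$ otherwise. Write $\Sigma=\sum_vs(v)$. We claim that
\begin{equation}\label{e-alt}
 \Sigma\ge R\lambda^2,\quad\text{or some triangle has }\ p_1^2+p_2^2+p_3^2\ge R\lambda^2 .
\end{equation}

Suppose not. Consider a triangle of maximum level, and put $d=(b+c)/2$. Then $d+2ad\le\frac14+a^2+2d^2\le1$, so $h(T)\ge0$ gives $t\le\frac{a(1+d)}{(1+a)(1-d)}\le1$. Thus Lemma~\ref{lem-point} applies to every triangle. With Lemma~\ref{lem-key}, it yields
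\begin{equation}\label{e-sum}
 \theta\lambda^3=\lambda(\lambda^2-m)\le\sum_{T\text{ heavy}}\frac{\theta\,\omega(T)}{M(a^2)} .
\end{equation}
In particular, heavy triangles exist. Put $w_v=s(v)/\lambda^2$ and $W=\sum_{uv\in E(G)}w_uw_v>0$. In a heavy triangle we have $p_i\le s(v_i)$, because $v_i\in P_{e_i}$. Since an edge $e$ lies in $|P_e|$ triangles,
\[
 \lambda\sum_{T\text{ heavy}}\omega(T)
 \le\sum_{T\text{ heavy}}\ \sum_{e=uv\in E(T)}\frac{s(u)s(v)}{|P_e|}
 \le\sum_{uv\in E(G)}s(u)s(v)=\lambda^4W .
\]
The largest page of a heavy triangle of type $(a,b,c)$ is an independent subset of $Y$ with weight at least $a^2$. The total weight is less than $R$. Scaling it up to $R$ and applying Lemma~\ref{lem-turan}, we obtain $W<M(a^2)$. So the right side of~\eqref{e-sum} is less than $\theta\lambda^3$. This contradiction proves~\eqref{e-alt}.

A vertex $v\in Y$ belongs to at least $s(v)-1$ saturating non-edges, so $\Sigma\le2f(G)+|Y|\le2\tF(G)$. Together with~\eqref{e-alt} and Lemma~\ref{lem-pages}, this proves $\tF(G)\ge\gamma(\theta)\lambda^2$.

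The bound on $f(G)$ is trivial for $\lambda\le16$, so let $\lambda>16$. Every vertex of $Y$ has degree greater than $\lambda/4$ or satisfies $s(v)>\lambda/4$. Hence $|Y|\le8m/\lambda+4\Sigma/\lambda$. In the first case of~\eqref{e-alt}, this gives
\[
 2f(G)\ge(1-4/\lambda)R\lambda^2-8\lambda\ge R\lambda^2-11\lambda .
\]
In the second case, put $x=(\sum_ip_i^2)^{1/2}\ge\sqrt R\,\lambda$. Then $2f(G)\ge x^2-\sqrt3\,x\ge R\lambda^2-\frac32\lambda$.
\end{proof}

\section{The sharp linear term}\label{sec-4}

From now on, $a,b,c$ denote page sizes, not divided by $\lambda$. Put $\phi(x)=x^2/9-x/3$. For $\ell=2a+(b+c)/2$, $j=a-2(b+c)$ and $\delta=(b-c)/2$, expansion gives the identity
\begin{equation}\label{e-f0}
 \binom a2+\binom b2+\binom c2=\phi(\ell)+\frac{j(j+3)}{18}+\delta^2
\end{equation}
of \cite[Lemma~4.1]{Li}. Note that $j=9a-4\ell$. For large $k$, the minimum $F(k)$ is therefore attained with $\ell=k/2$, $|b-c|\le1$ and the integer $j\in[-5,3]$ such that $j\equiv-2k\pmod 9$. Thus
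\begin{equation}\label{e-F}
 F(k)=\frac{k(k-6)}{36}+\frac{j(j+3)}{18}+\frac{1-(-1)^k}8=\phi(k/2)+O(1).
\end{equation}

By Theorem~\ref{thm-local} and Lemma~\ref{lem-pages}, every $K_4$-free Nosal graph satisfies $f(G)\ge F(k)$ for $k=\lfloor2\lambda\rfloor+1$. We show that $f(G)$ must reach $F(k+1)$ well before $\lambda$ reaches $k/2$. The use of degree deficits and of divisibility by $a$ follows Li's treatment of joins in \cite[Proposition~4.3]{Li}. The graphs that arise here need not be joins.

\begin{proposition}\label{prop-gap}
Let $G$ be a $K_4$-free Nosal graph with $\lambda$ sufficiently large, and let $k=\lfloor2\lambda\rfloor+1$. If $f(G)<F(k+1)$, then
\[
 \frac k2-\lambda\ge\frac{32}{153}-O(\xi),\qquad\text{where}\quad
 \xi=\frac{1+\sqrt{f(G)-F(k)}}{\lambda}=O(\lambda^{-1/2}).
\]
\end{proposition}
\begin{proof}
Put $\ell=k/2$ and $\varepsilon=\ell-\lambda\in(0,\frac12]$. Since $f(G)\le\lambda^2/9+O(\lambda)$, all pages have size less than $\lambda/2$. Take the triangle $T=v_1v_2v_3$ with $g(T)>r(T)$ from the proof of Theorem~\ref{thm-local}. Let $A\ni v_1$, $B\ni v_2$ and $C\ni v_3$ be its pages, of sizes $a\ge b\ge c$. We have $4a+b+c\ge k$, and equality holds because $f(G)<F(k+1)$.

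Call a saturating non-edge \emph{extra} if it lies inside none of $A,B,C$, and let $X$ be the number of extra pairs. The triple $(a,b,c+1)$ shows that $F(k+1)\le f(G)-X+c$, so $X\le c-1$. By~\eqref{e-f0} and~\eqref{e-F}, $\sqrt X+|j|+\delta=O(\xi\lambda)$. Hence $a=(\frac49+O(\xi))\lambda$ and $b,c=(\frac19+O(\xi))\lambda$. Moreover,
\begin{equation}\label{e-num}
 0<(a+b)(a+c)-(\lambda-a)^2=\varepsilon(\ell+\lambda-2a)-\delta^2
 =\Bigl(\frac{10}9+O(\xi)\Bigr)\varepsilon\lambda-\delta^2 .
\end{equation}
Put $U=N(v_1)$, $H=G[U]$, $D=U\setminus(B\cup C)$ and $Z=V(G)\setminus(A\cup U)$. The graph $H$ is triangle-free, and the sets $A,B,C,D,Z$ partition $V(G)$.

\smallskip
\emph{Step 1: the weight of $Z$.}
By~\eqref{e-num}, the number $\Delta$ in~\eqref{e-Delta} is at most $(\frac{81}{50}+o(1))\varepsilon/\lambda$. Since $g(T)>0$, identity~\eqref{e-square} gives $(1/\sigma-a/\lambda)^2<\Delta/2$. So $\sigma\to\frac94$, $t\to\frac5{13}$ and $\kappa(t)\to\frac{65}{16}$. As $Z\subseteq O_{e_2}\cup O_{e_3}$, we get
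\[
 \Bigl(\frac{27}4-o(1)\Bigr)y(Z)\le r(T)<g(T)\le\kappa(t)\,t\Delta\le\Bigl(\frac{81}{32}+o(1)\Bigr)\frac\varepsilon\lambda .
\]
Now rescale $\by$ so that $y(V(G)\setminus A)=\lambda$. Since $A$ is independent, $y_w\le1$ on $A$. Thus $\|\by\|_1\le\lambda+a$, and
\[
 y(Z)\le\Bigl(\frac{13}{24}+o(1)\Bigr)\varepsilon<0.28 .
\]
Put $\eta=a-y(A)\ge0$. Summing the eigenvalue equations over $V(G)\setminus A$ gives
\begin{equation}\label{e-id}
 \lambda^2-m=\sum_{uv\in E(G-A)}(y_u+y_v-1)-\nu,\qquad
 \nu=\sum_{w\in A}d(w)(1-y_w)\ge0 .
\end{equation}

\smallskip
\emph{Step 2: a comparison vector.}
Write $d_v=d_H(v)$. The set $N_H(v)$ is the page of $v_1v$. If it lies in neither $B$ nor $C$, then it contains at least $d_v-1$ extra pairs. Since $X\le c-1$, every $v\in U$ satisfies
\begin{equation}\label{e-deg}
 d_v\le c\qquad\text{or}\qquad N_H(v)\subseteq B .
\end{equation}
So $d_v\le b$ on $U$ and $d_v\le c$ on $B$, and each edge of $H$ has an end of degree at most $c$. Put
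\[
 x=\frac{a(\lambda+b)}{\lambda^2-bc},\qquad z=\frac{a(\lambda+c)}{\lambda^2-bc},\qquad
 \mu=x+z-1=\frac{(a+b)(a+c)-(\lambda-a)^2}{\lambda^2-bc}.
\]
Then $\lambda x=a+bz$ and $\lambda z=a+cx$. Also $x,z=\frac12+O(\xi)$, $\lambda(x-z)\ge\frac25(b-c)$ and $0<\lambda\mu\le\frac9{16}+o(1)$.

Let $\widehat y_v=z$ on $B$ and $\widehat y_v=x$ on $U\setminus B$, and put $\tau_v=\lambda\widehat y_v-a-\widehat y(N_H(v))$. Then
\[
 \tau_v\ge\begin{cases}
 x(c-d_v)&\text{if }v\in B,\\
 z(b-d_v)&\text{if }v\notin B\text{ and }N_H(v)\subseteq B,\\
 \lambda(x-z)+x(c-d_v)&\text{otherwise}.
 \end{cases}
\]
By~\eqref{e-deg}, all $\tau_v$ are nonnegative. For $uv\in E(H)$, define the loss
\[
 L_{uv}=\frac{\tau_u+\tau_v}\lambda+x+z-\widehat y_u-\widehat y_v,
\]
and put $\Lambda=\sum_{uv\in E(H)}L_{uv}$. Separating the edges that meet $B$ from the others, we obtain
\begin{equation}\label{e-loss}
\begin{aligned}
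 \lambda L_{uv}&\ge\tfrac25(b+c-d_u-d_v)\ge0&&\text{for all }uv\in E(H),\\
 \lambda L_{uv}&\ge x(2c-d_u-d_v)&&\text{if }u,v\notin B .
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: the surplus.}
Let $e_Z$ be the number of edges of $G-A$ that meet $Z$, and put
\[
 \rho=\sum_{v\notin A}\min\{d_A(v),\,a-d_A(v)\},\qquad S=\Lambda+\frac{e_Z+\rho}6 .
\]
We claim that
\begin{equation}\label{e-surplus}
 0<\lambda^2-m\le\mu\,e(H)-S .
\end{equation}
Let $M_H$ be the adjacency matrix of $H$. For $v\in U$, the eigenvalue equation gives
\[
 \bigl((\lambda I-M_H)(\widehat{\by}-\by|_U)\bigr)_v\ge\tau_v+\eta-y(N_Z(v)).
\]
The matrix $(\lambda I-M_H)^{-1}=\sum_{i\ge0}\lambda^{-i-1}M_H^i$ is symmetric, is entrywise at least $I/\lambda$, and has row sums at most $1/(\lambda-b)$. Applying it shows that $y_v\le\frac12+o(1)$ on $U$. Taking the inner product with $(d_v)_{v\in U}$ then gives
\[
 \sum_{v\in U}d_v(\widehat y_v-y_v)\ge\frac1\lambda\sum_{v\in U}d_v(\tau_v+\eta)-\frac{b}{\lambda-b}\,y(Z)\,e_Z .
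\]
We insert this into~\eqref{e-id}. The coefficient of $e_Z$ is at most $\frac12+y(Z)-1+\frac18y(Z)+o(1)<-\frac16$, so
\[
 0<\lambda^2-m\le\Bigl(\mu-\frac{2\eta}\lambda\Bigr)e(H)-\Lambda-\frac{e_Z}6-\nu .
\]
In particular, $\eta<\lambda\mu/2<0.3$, and so $y_w\ge0.7$ on $A$. All coordinates outside $A$ are at most $\frac12+o(1)$. Hence $d(w)\ge(1.4-o(1))\lambda$ on $A$, and $\nu\ge(1.4-o(1))\lambda\eta$. The eigenvalue equations also give
\[
 \lambda\eta=\sum_{v\notin A}(a-d_A(v))y_v\ge\frac{0.7}\lambda\sum_{v\notin A}(a-d_A(v))d_A(v)\ge\frac{0.7a}{2\lambda}\,\rho .
\]
Thus $\nu\ge\rho/6$, which proves~\eqref{e-surplus}.

\smallskip
\emph{Step 4: the size of $H$.}
We next show that
\begin{equation}\label{e-eH}
 -23\Lambda\le e(H)-bc\le(9+O(\xi))\Lambda+O(\xi\lambda).
\end{equation}
As $H$ is triangle-free, $\sum_{v\in N_H(u)}d_v\le e(H)$ for every $u$. Multiplying by $d_u$ and summing gives $\sum_{uv\in E(H)}d_ud_v\le e(H)^2$. If $d_v\le c$, then $bc-d_ud_v\le b(b+c-d_u-d_v)$. So~\eqref{e-loss} yields
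\[
 e(H)\bigl(bc-e(H)\bigr)\le\tfrac52b\lambda\Lambda .
\]
Since $\Lambda<\mu\,e(H)$, it follows that $e(H)\ge bc-O(\lambda)$. Using this in the same inequality gives the lower bound in~\eqref{e-eH}.

For the upper bound, note that $\binom{d_D(v)}2\le X$, so $d_D(v)=O(\xi\lambda)$ for all $v\in U$. Let $n_0$ be the number of non-edges between $B$ and $C$. Call a vertex of $B\cup C$ that has a neighbor in $D$ \emph{rich} if it has at least $c/2$ neighbors in $B\cup C$, and \emph{poor} otherwise. A rich vertex $v\in B$ produces at least $d_D(v)c/2$ extra pairs between $D$ and $C$, and symmetrically for $v\in C$. As $X<c$, each rich vertex has exactly one neighbor in $D$, and the rich vertices all lie in $B$ or all lie in $C$. By~\eqref{e-deg}, each has a non-neighbor in the other class. So there are at most $\min\{n_0,b\}$ rich vertices. There are at most $4n_0/c$ poor vertices. The number of edges between $B\cup C$ and $D$ is therefore at most
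\[
 \min\{n_0,b\}+O(\xi)n_0\le n_0+O(\xi\lambda),
\]
as one sees by treating $n_0\le2b$ and $n_0>2b$ separately. Thus $e(H)\le bc+e(H[D])+O(\xi\lambda)$.

The ends of a path $vuw$ in $H$ with $v,u\in D$ form an extra pair, and each extra pair arises from $O(\xi\lambda)$ such paths. So $\sum_{uv\in E(H[D])}(d_u+d_v-2)=O(\xi\lambda^2)$. By~\eqref{e-loss},
\[
 \lambda\Lambda\ge2x(c-1)\,e(H[D])-O(\xi\lambda^2).
\]
Since $2x(c-1)=(\frac19+O(\xi))\lambda$, this completes the proof of~\eqref{e-eH}.

\smallskip
\emph{Step 5: divisibility.}
By~\eqref{e-surplus} and~\eqref{e-eH}, we have $e(H)=bc+O(\lambda)$ and $S=O(\lambda)$. Put $\Gamma=\ell^2-\lambda^2=\varepsilon(2\lambda+\varepsilon)$. Since $e(H)/(\lambda^2-bc)=\frac1{80}+O(\xi)$, relations~\eqref{e-num} and~\eqref{e-surplus} give
\begin{equation}\label{e-budget}
 (\lambda^2-m)+S+\frac{\delta^2}{81}\le\Bigl(\frac1{144}+O(\xi)\Bigr)\Gamma .
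\end{equation}
In particular, $\Gamma>23\Lambda+\rho+\delta^2$.

We have $m=\sum_{v\notin A}d_A(v)+e(H)+e_Z$, and the sum equals a multiple of $a$ plus some $\rho'$ with $|\rho'|\le\rho$. Also $\ell^2=a(4a+2b+2c)+bc+\delta^2$. Hence
\[
 N:=\Gamma+(\lambda^2-m)-\delta^2+\bigl(e(H)-bc\bigr)+e_Z+\rho'
\]
is an integer multiple of $a$. By~\eqref{e-eH}, $N\ge\Gamma-\delta^2-23\Lambda-\rho>0$. So~\eqref{e-eH} and~\eqref{e-budget} give
\[
 a\le N\le\Gamma+(\lambda^2-m)+9S+O(\xi\lambda)\le\Bigl(1+\frac9{144}\Bigr)\Gamma+O(\xi\lambda).
\]
Dividing by $\lambda$, we obtain $\frac49\le\frac{17}8\varepsilon+O(\xi)$, as required.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm-linear} and~\ref{thm-exact}]
We may assume that $\lambda$ is large. Put $k=\lfloor2\lambda\rfloor+1$ and $E=f(G)-F(k)\ge0$. If $f(G)\ge F(k+1)$, then $f(G)\ge\phi(\lambda+\frac12)-O(1)$, which suffices for Theorem~\ref{thm-linear}. Otherwise, Proposition~\ref{prop-gap} gives
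\[
 f(G)=\phi(\lambda)+\frac29\lambda\Bigl(\frac k2-\lambda\Bigr)+E+O(1)
 \ge\phi(\lambda)+\frac{64}{1377}\lambda+E-O(1+\sqrt E\,).
\]
Here $E-O(\sqrt E\,)$ is bounded below, and $\frac13-\frac{64}{1377}=\frac{395}{1377}$. Since $\lambda>\sqrt m$, the corresponding lower bound on $\psi(m)$ follows.

For Theorem~\ref{thm-exact}, the hypothesis forces $m\ge(2C_0)^4$, so $m$ is large. Put $k_0=\lceil2\sqrt m+\frac{64}{153}\rceil$, and suppose that $G$ has at least $m$ edges and $f(G)<F(k_0)$. Then $k<k_0$ and $k>2\sqrt m>k_0-2$, so $k=k_0-1$. Proposition~\ref{prop-gap} gives $k_0-1\ge2\sqrt m+\frac{64}{153}-O(m^{-1/4})$. This contradicts the hypothesis when $C_0$ is large enough.
\end{proof}

\section{The extremal families and the upper bounds}\label{sec-5}

For integers $a,b,c\ge1$ and $p,s\ge0$, let $J=I_a\vee(K_{b,c}\cup pK_2\cup sK_1)$. The following computation appears for $b=c$ in \cite[Section~5]{Li}.

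\begin{lemma}\label{lem-join}
The graph $J$ is $K_4$-free and has $m=a(b+c+2p+s)+bc+p$ edges. Moreover, $f(J)=\binom a2+\binom b2+\binom c2$ and $\lambda^2-m=\Theta(\lambda)$, where
\[
 \Theta(x)=bc\Bigl(\frac{a(2x+b+c)}{x^2-bc}-1\Bigr)+p\Bigl(\frac{2a}{x-1}-1\Bigr).
\]
It is a Nosal graph if and only if $\Theta(\sqrt m\,)>0$. For $p=0$, this is also equivalent to $\lambda<a+\sqrt{(a+b)(a+c)}$.
\end{lemma}
\begin{proof}
The graph $H=J-I_a$ is bipartite, so $J$ is $K_4$-free. All pairs in $I_a$ are saturating. A non-edge of $H$ is saturating exactly when its ends have a common neighbor in $H$. This gives $f(J)$.

Scale the Perron vector to be $1$ on $I_a$. It equals $a/(\lambda-1)$ on the matching, and $a(\lambda+b)/(\lambda^2-bc)$ and $a(\lambda+c)/(\lambda^2-bc)$ on the two sides of $K_{b,c}$. As in~\eqref{e-id}, we get $\lambda^2-m=\sum_{uv\in E(H)}(y_u+y_v-1)=\Theta(\lambda)$. The function $x^2-m-\Theta(x)$ increases on $(\sqrt{bc},\infty)$, an interval containing both $\lambda$ and $\sqrt m$. This proves the first criterion. The second restates $\Theta(\lambda)>0$.
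\end{proof}

\subsection{The whole range}

\begin{proof}[Proof of sharpness in Theorem~\ref{thm-range} and of Corollary~\ref{cor-beta}]
Given $\theta\in(0,\frac14]$, take $a_*,d_*$ from Section~\ref{sec-3}. Put $x_*=a_*/(1-d_*)$ and $s_*=(1-2d_*x_*)/a_*$. By Lemma~\ref{lem-opt}, $0\le s_*\le\frac52$. For large $L$, let $J(\theta,L)$ be the graph $J$ with
\[
 a=\lceil a_*L\rceil,\qquad b=c=\lceil d_*L\rceil,\qquad p=0,\qquad s=\lceil s_*L\rceil .
\]
Consider the vector with values $1$, $x_*$ and $a_*$ on $I_a$, $K_{b,c}$ and $sK_1$, respectively. The adjacency matrix multiplies each of its coordinates by a factor between $L$ and $L+O(1)$, so $L\le\lambda\le L+O(1)$. Since
\[
 2a_*d_*+d_*^2+a_*s_*=1-d_*^2(2x_*-1)=1-\theta,
\]
the graph has $(1-\theta)L^2+O(L)$ edges. Both $f$ and $\tF$ equal $\gamma(\theta)L^2+O(L)$, and all implied constants are absolute. Letting $L\to\infty$ proves that $\gamma(\theta)$ is best possible.

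The lower bound in Corollary~\ref{cor-beta} follows from Theorem~\ref{thm-range}. For the upper bound, take $L=\beta\sqrt m$ and $\theta=1-\beta^{-2}+C_1/\sqrt m$, where $C_1$ is a large absolute constant. We have $\theta\le\frac14$ if $C_0\ge C_1$. The graph $J(\theta,L)$ has $\lambda\ge\beta\sqrt m$ and at most $m$ edges. Adding isolated edges brings the size to $m$ without changing $\lambda$ or $f$. Since $d_*\in[\frac1{10},\frac12]$, the function $\gamma$ is Lipschitz, and the bound follows. For $\beta=2/\sqrt3$ and $m=3n^2$, take $K_{n,n,n}$.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm-linear} and~\ref{thm-exact}]
Let $k$ be large, put $\ell=k/2$, and let $(a,b,c)$ be the triple attaining~\eqref{e-F}. Thus $a=\frac49\ell+O(1)$ and $b,c=\frac19\ell+O(1)$. For $0\le p\le a$, take $s=4a+b+c-1-2p$. Then $J$ has $e(J)=\ell^2-\delta^2-a+p$ edges, and $x=\sqrt{e(J)}=\ell-\frac{a-p}{2\ell}+O(1/\ell)$. Hence
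\[
 \Theta(x)=\frac{bc\bigl((\ell-a)^2-\delta^2-(x-a)^2\bigr)}{x^2-bc}+p\Bigl(\frac{2a}{x-1}-1\Bigr)
 =\frac{a-p}{144}-\frac p9+O(1).
\]
This is positive for $p=\lfloor a/17\rfloor-C_1$, where $C_1$ is a sufficiently large fixed integer. By Lemma~\ref{lem-join}, we obtain a $K_4$-free Nosal graph $J_k$ with
\[
 f(J_k)=F(k),\qquad e(J_k)=\ell^2-\frac{16}{17}a+O(1),\qquad
 2\sqrt{e(J_k)}=k-\frac{64}{153}+O(1/k).
\]
By~\eqref{e-F}, $f(J_k)=\frac19e(J_k)-\frac{395}{1377}\sqrt{e(J_k)}+O(1)$, which completes the proof of Theorem~\ref{thm-linear}. Under the hypothesis of Theorem~\ref{thm-exact}, the graph $J_k$ with $k=\lceil2\sqrt m+\frac{64}{153}\rceil$ has at least $m$ edges. This completes the proof of that theorem.
\end{proof}

\section{Concluding remarks}\label{sec-6}

Theorem~\ref{thm-range} determines the leading term of the minimum of $f$ over the whole Nosal range, and Theorem~\ref{thm-linear} determines the best linear term at the threshold. We end with one consequence and the problems that remain.

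\medskip
\noindent\textbf{An additive gap above the threshold.}
Let $\psi(m,c)$ be the minimum of $f$ over $K_4$-free graphs with $m$ edges and $\lambda\ge\sqrt m+c$. For fixed $c>0$, Li~\cite{Li} bounded the coefficient of $\sqrt m$ in $\psi(m,c)$ between $(2c-3)/9$ and $(290c+7)/9$. Expanding the minimum at $(\theta,x)=(0,\frac19)$ gives $\gamma(\theta)=\frac19+16\theta+O(\theta^2)$. For large $m$, Corollary~\ref{cor-beta} therefore yields
\[
 \psi(m,c)=\frac m9+\frac{290}9\,c\sqrt m+O(\sqrt m+c^2)
\]
uniformly for $0<c\le\sqrt m/10$. So Li's upper bound has the correct slope in $c$.

\medskip
\noindent\textbf{Individual values of $\psi(m)$.}
Theorem~\ref{thm-exact} concerns graphs with at least $m$ edges. It does not determine $\psi(m)$ for every $m$, because deleting edges can destroy the Nosal condition. We have not determined the upper limit of $(\psi(m)-m/9)/\sqrt m$.

\medskip
\noindent\textbf{Other thresholds.}
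The problems in~\cite{Li} on larger cliques and on the spectral Mantel threshold are not settled here. Lemma~\ref{lem-key} holds for all connected graphs, and a version with cliques in place of triangles would be a natural first step towards the former.

\end{document}
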